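# ENTROPY DISSIPATION, LOG-SOBOLEV CONSTANT AND UNIFORM MIXING TIME OF *L*-REVERSAL CHAINS

Claude

*Autonomous unpublished manuscript*

In Durrett's *L*-reversal chain, $n$ letters on a cycle are shuffled by reversing random segments of length at most $L$. Cancrini, Caputo and Martinelli proved that its relaxation time has order $n\vee n^3/L^3$. They asked for the log-Sobolev constant, and whether the entropy dissipation constant has the same order as the relaxation time. We answer both questions for all $n$ and $L$. Up to universal factors, the log-Sobolev constant is $n\log n\vee n^2/L\vee n^3/L^3$ and the entropy dissipation constant is $n\vee n^2/(L\log n)\vee n^3/L^3$. We also show that the uniform mixing time has order $(n\vee n^3/L^3)\log n\vee n^2/L$. The same results hold for reversals of geometrically distributed length.

**1. Introduction, models and results.** The $L$-reversal chain was introduced by Durrett [5] to model the rearrangement of a chromosome by inversions. A configuration $\eta$ is an arrangement of $n$ distinct letters on the $n$-cycle $V_n$, and $\nu$ denotes the uniform measure on configurations. A *segment* is an ordered set $\{x,x+1,\ldots,x+j-1\}$ with $1\le j\le n$, so that there are $n$ segments of each size. We write $\eta^J$ for the result of reversing the letters in the segment $J$, and $f^J(\eta)=f(\eta^J)$.

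Fix $1\le L<n$, and let $\mathcal J$ be the set of the $nL$ segments with $2\le |J|\le L+1$. The chain reverses each $J\in\mathcal J$ at rate $1/(nL)$. Its Dirichlet form is

$$\mathcal E(f,g)=\frac1{2nL}\sum_{J\in\mathcal J}\nu[(f^J-f)(g^J-g)].$$

With $\operatorname{Ent}(f)=\nu[f\log f]-\nu[f]\log\nu[f]$, the *relaxation time*, the *entropy dissipation* (or modified log-Sobolev) *constant* and the *log-Sobolev constant* are

$$\tau(n,L)=\sup_f\frac{\operatorname{Var}(f)}{\mathcal E(f,f)},\qquad \beta(n,L)=\sup_{f>0}\frac{\operatorname{Ent}(f)}{\mathcal E(f,\log f)},\qquad s(n,L)=\sup_{f>0}\frac{\operatorname{Ent}(f)}{\mathcal E(\sqrt f,\sqrt f)},$$

where $f$ is nonconstant. Let $p_t$ be the law at time $t$ of the chain started from a fixed configuration. We denote the total variation mixing time by $T(n,L)$, and the *uniform mixing time* by

$$T_\infty(n,L)=\inf\Big\{t>0:\max_\eta|n!\,p_t(\eta)-1|\le 1/e\Big\}.$$

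Throughout, $C$ is a universal constant whose value may change, and $a\asymp b$ means $a/C\le b\le Ca$.

Durrett conjectured that $T(n,L)\asymp(n\vee n^3/L^3)\log n$ and proved the lower bound. Cancrini, Caputo and Martinelli [2] established

$$\tau(n,L)\asymp n\vee \frac{n^3}{L^3},\tag{1}$$

and Morris [11] later bounded $T(n,L)$ within a factor $\log^2n$ of the conjecture.

Two further problems were posed in [2]. The first is whether (1) holds for $\beta$. This would imply the conjecture, because $T\le C\beta\log n$. The second is to find the order of $s$, for which [2] gives

$$\frac1C\Big(\frac{n^2}{L}\vee\frac{n^3}{L^3}\Big)\le s(n,L)\le C\,\frac{n^3}{L^2}\log n.\tag{2}$$

At $L=\sqrt n$ these bounds differ by a factor $\sqrt n\log n$. Our main result settles both problems.

THEOREM 1.1. *For all $n\ge2$ and $1\le L<n$,*

$$s(n,L)\asymp n\log n\vee\frac{n^2}{L}\vee\frac{n^3}{L^3},\qquad\qquad \beta(n,L)\asymp n\vee\frac{n^2}{L\log n}\vee\frac{n^3}{L^3}.$$

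The three terms come from the separation of adjacent letters, the dissolution of a sharp interface between two groups of letters, and diffusion. The theorem says that there is no other obstruction.

The general theory [3] now places $T_\infty$ between $s/C$ and $Cs\log n$. Each of these bounds fails to be sharp for some $L$, and we find the exact order by a separate argument.

THEOREM 1.2. *For all $n\ge2$ and $1\le L<n$,*

$$T_\infty(n,L)\asymp\Big(n\vee\frac{n^3}{L^3}\Big)\log n\ \vee\ \frac{n^2}{L}.$$

The $\theta$-reversal chain, also studied in [2], reverses each segment with $j$ sites, $2\le j\le n$, at rate $(1-\theta)\theta^{j-2}/n$.

THEOREM 1.3. *For $0<\theta\le1-1/n$, Theorems 1.1 and 1.2 hold for the $\theta$-reversal chain, with $L$ replaced by $1/(1-\theta)$.*

Thus $\beta\asymp\tau$ when $L\le\sqrt{n\log n}$ or $L\ge n/\log n$, and in these ranges Durrett's prediction holds even in the uniform norm. For $\sqrt{n\log n}\ll L\ll n/\log n$ both statements are false. We make no claim about the total variation mixing time in that window.

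The contribution of this paper lies in the upper bounds. The lower bound $n^2/(L\log n)$ on $\beta$ can be deduced from (2) and the theorem of Salez, Tikhomirov and Youssef [13], which here gives $s\le C\beta\log n$. The lower bound $n^2/L$ on $T_\infty$ was observed by Morris [11] for $L=n^{2/3}$. For the torus shuffle, whose moves also displace many letters at once, Shang [14] has recently determined the log-Sobolev constant by different methods.

Section 2 contains an outline of the method and the proofs of the upper bounds. The lower bounds are proved in Section 3.

**2. Upper bounds.** For Theorem 1.1 we reveal the letters one site at a time, as in the martingale method of Lu and Yau [10] and in [11]. We must then compare the conditional law of the first letter of a segment with the uniform law on the letters of that segment. Carrying one letter along a path of reversals would give only the upper bound in (2). Instead we compare the laws of a random letter in two adjacent blocks of about $L$ sites.

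The reversals centered between the two blocks commute. They act on a suitable random vector by changing the signs of its first few coordinates. The key estimate, Proposition 2.4, bounds the mean sum of such a vector by a diffusive term plus an interface term. For entropy dissipation the interface term improves by a factor $\log L$. The reason is that a vector with a large sum reveals where its signs were changed (Lemma 2.3).

For Theorem 1.2 we prove an analogous estimate in each irreducible representation of the symmetric group (Proposition 2.8). We apply it on all dyadic scales to count the small eigenvalues of the chain.

2.1. *Setting and notation.* Set $N=n/L$ and $\Lambda=1+\log L$. An integer $\ell$ is *admissible* if $(L+1)/4\le\ell\le(L+1)/2$. There are at least $L/4$ admissible integers, and each satisfies $2\ell\le L+1$. For segments, $J\subset I$ means that $J$ is an interval in the order of $I$.

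For probability measures on a finite set, let

$$D(P\|Q)=\sum P\log(P/Q),\qquad H(P,Q)=\sum(\sqrt P-\sqrt Q)^2.$$

Both quantities are jointly convex, and neither increases when the same map is applied to $P$ and $Q$. Moreover $H\le D$, and $\sqrt H$ is a metric. We use the following standard inequalities, for a function $\phi$, an event $E$, and numbers $b\geq 0$ and $K\ge1$:

$$P[\phi]\le D(P\|Q)+\log Q[e^\phi],\qquad bP(E)\le D(P\|Q)+e^bQ(E),\tag{3}$$

$$(P[\phi]-Q[\phi])^2\le2H(P,Q)\,(P[\phi^2]+Q[\phi^2]),\tag{4}$$

$$D(P\|Q)\le C(1+\log K)H(P,Q)\qquad\text{if }P\le KQ.\tag{5}$$

To treat $\beta$ and $s$ together, we let the *cost* $c(P,Q)$ stand throughout for one of the two quantities $D(P\|Q)$ and $\Lambda H(P,Q)$. In both cases $H\le c$. If $m\le L$ and $\bar P$ is the average of $P_1,\ldots,P_m$, then convexity and (5) give

$$D(P_1\|\bar P)\le\frac Cm\sum_{j=1}^mc(P_1,P_j).\tag{6}$$

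Fix $f>0$ with $\nu[f]=1$. Let $\mu=f\nu$, and let $\mu^J$ be its image under the reversal of $J$. Write $\bar h$ and $\bar c$ for the averages of $H(\mu,\mu^J)$ and $c(\mu,\mu^J)$ over $\mathcal J$. Then $\bar h=2\mathcal E(\sqrt f,\sqrt f)$, while $\bar c$ is $\mathcal E(f,\log f)$ or $\Lambda\bar h$, according to the choice of cost. Our aim is the inequality

$$\operatorname{Ent}(f)\le CnA,\qquad A:=\Big(1+\frac N\Lambda\Big)\bar c+\frac{N^2}{L}\,\bar h.\tag{7}$$

Let $\mu_I$ and $\nu_I$ be the conditional measures given the letters outside a segment $I$. A reversal of $J\subset I$ does not move those letters. Hence

$$c(\mu,\mu^J)=\mu[c(\mu_I,\mu_I^J)],\qquad H(\mu,\mu^J)=\mu[H(\mu_I,\mu_I^J)].\tag{8}$$

2.2. *The entropy of one block.* We first consider a segment in which all reversals are allowed. The induction below is modeled on the one for random transpositions [1, 6, 7, 9]. We condition on an adjacency where those papers condition on a position.

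PROPOSITION 2.1. *If $|I|=m\le L$, then*

$$D(\mu_I\|\nu_I)\le\frac Cm\sum_{J\subset I}c(\mu_I,\mu_I^J).$$

PROOF. Let $\Sigma_m$ be the set of signed arrangements of $m$ letters, with uniform measure $U$. For $1\le i\le j\le m$, the move $[i,j]$ reverses the order and the signs of the letters in positions $i,\ldots,j$. For a probability $P>0$ on $\Sigma_m$, let $e(P)$ be the average of $c(P,P^{[i,j]})$ over the $\binom{m+1}2$ moves. We prove that

$$D(P\|U)\le Cm\,e(P).\tag{9}$$

The proposition follows by giving the letters independent fair signs.

We use the usual description of signed reversals by cutting and rejoining. Regard each letter as a piece with two ends, and close the arrangement into a necklace with one extra piece. An element of $\Sigma_m$ is then a matching of the $2m+2$ ends into $m+1$ joints that produces a single cycle. A move cuts two joints and rejoins the four ends in the only other way that gives a single cycle. In this description all ends play the same role. Also,

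$$\binom{m+1}2e(P)=\sum_{\sigma\sim\sigma'}\psi(P(\sigma),P(\sigma')),\tag{10}$$

where the sum is over ordered pairs differing by a move, and $\psi(p,q)$ is $p\log(p/q)$ or $\Lambda(\sqrt p-\sqrt q)^2$.

Let $X_a$ be the end joined to the end $a$. Conditioning on $X_a$ glues two pieces together and leaves a copy of $\Sigma_{m-1}$. A move preserves $X_a$ for a fraction $(m-1)/(m+1)$ of the ends $a$, and $\psi$ is homogeneous of degree one. Therefore, for $m\ge2$, the mean of $e(P(\cdot|X_a))$ over $X_a$ and a uniform $a$ equals $e(P)$. By the chain rule and induction, (9) follows once we show that the law $Q_a$ of $X_a$ has relative entropy at most $Ce(P)$ on average over $a$.

Read the necklace starting from the end $a$. This identifies the state space with $\Sigma_m$ in such a way that $X_a$ is the first signed letter. The moves that change $X_a$ are $[1,j]$, $j\le m$. Let $e_a$ be their average cost. Each move changes $X_a$ for four ends, so by (10) the average of $e_a$ over $a$ is $e(P)$.

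The laws of the unsigned letters in positions $1,\ldots,m$ average to the uniform law, and $[1,j]$ brings the $j$th letter to the front. By (6), the first unsigned letter has relative entropy at most $Ce_a$. Its sign contributes

$$D\big(Q_a\,\big\|\,\tfrac12(Q_a+\bar Q_a)\big)\le CH(Q_a,\bar Q_a),$$

where $\bar Q_a$ is $Q_a$ with the sign changed. For $i\le j\le k$, the successive moves $[1,j]$, $[i,k]$, $[1,i+k-j]$ return the first letter to the front with the opposite sign. Hence

$$H(Q_a,\bar Q_a)\le3\big\{H(P,P^{[1,j]})+H(P,P^{[i,k]})+H(P,P^{[1,i+k-j]})\big\}.$$

There are at least $m^3/6$ such triples. At most $m^2$ of them have a given value of $j$ or of $i+k-j$, and at most $m$ have a given pair $(i,k)$. Averaging over the triples gives $H(Q_a,\bar Q_a)\le C(e_a+e(P))$, as required. $\square$

2.3. *Changing the signs of a prefix.* Let $\xi$ be a random vector in $[-1,1]^\ell$ with finitely supported law $P$. Let $\xi^m$ be obtained by changing the signs of the first $m$ coordinates, and let $P^m$ be its law. Set

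$$S_m=\xi_1+\cdots+\xi_m,\qquad V=P\Big[\sum_k\xi_k^2\Big],\qquad h_m=H(P,P^m).$$

LEMMA 2.2. *We have $P[\max_mS_m^2]\le5V+2\ell\sum_{m=1}^\ell h_m$.*

PROOF. Write $\xi_k=\sigma_ka_k$ with $a_k=|\xi_k|$, taking for $\sigma_k$ an independent fair sign if $a_k=0$. Let $P_a$ be the law of $\sigma$ given $a$. Then $h_m$ is the mean of $H(P_a,P_a^m)$. The $\ell$ sign changes form a basis of the group $\{\pm1\}^\ell$. If $U$ is the uniform measure on this group, Gross's inequality for the hypercube [8] therefore reads

$$D(P_a\|U)\le\tfrac12\sum_mH(P_a,P_a^m).$$

For $a\ne0$, Hoeffding's maximal inequality gives $U(\max_m|S_m|\ge t)\le2e^{-t^2/(2|a|^2)}$. Hence $U[\exp(\max_mS_m^2/(4|a|^2))]\le3$, and by (3),

$$P_a[\max_mS_m^2]\le4|a|^2\big(\log3+D(P_a\|U)\big).$$

Use $|a|^2\le\ell$ in the second term and average over $a$. $\square$

The next lemma is deterministic. If $\xi$ has a large sum, then for many $m$ one can read off from $\xi^m$ a short list containing $m$. We fix $\gamma=1/20$.

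LEMMA 2.3. *To every $\zeta\in[-1,1]^r$ one can assign a set $\mathcal K(\zeta)\subset\{1,\ldots,r\}$ with $|\mathcal K(\zeta)|\le8r^{1-\gamma}$, in such a way that for every $\xi\in[-1,1]^r$,*

$$|\xi_1+\cdots+\xi_r|\le\#\{m:m\in\mathcal K(\xi^m)\}+4r^{1-\gamma}.$$

PROOF. Let $4^{q-1}<r\le4^q$. Pad the vector with zeros and place its coordinates, in order, on the leaves of the $4$-ary tree of depth $q$. The weight of a node is the sum of the coordinates below it.

Call a nonroot node *marked* if all its siblings to the left have negative weight and all its siblings to the right have positive weight. Two marked siblings must be adjacent, so at most two of any four siblings are marked. Let $\mathcal K_+(\zeta)$ be the set of leaves $m\le r$ whose path from the root contains at least $3q/4$ marked nodes. For a uniformly chosen leaf, the number of marked nodes on the path is stochastically dominated by a binomial variable with parameters $q$ and $1/2$. Thus $|\mathcal K_+(\zeta)|\le4^qe^{-q/8}\le4r^{1-\gamma}$. Define $\mathcal K(\zeta)=\mathcal K_+(\zeta)\cup\mathcal K_+(-\zeta)$.

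By symmetry we may assume that $\xi$ has positive sum $S$. Let $\mathcal T$ consist of the nodes whose whole path from the root has positive weights in $\xi$. A node of $\mathcal T$ at depth less than $q$ has weight at most the total weight of its children in $\mathcal T$. So all leaves of $\mathcal T$ have depth $q$, and there are at least $S$ of them.

Call a node of $\mathcal T$ *full* if all four of its children lie in $\mathcal T$. Descend from the root, choosing at each step a uniform child in $\mathcal T$. A leaf with more than $q/4$ ancestors that are not full is reached with probability at least $4^{-q}(4/3)^{q/4}$. There are therefore at most $4^q(3/4)^{q/4}\le4r^{1-\gamma}$ such leaves.

Let $m$ be any other leaf of $\mathcal T$. Passing from $\xi$ to $\xi^m$ changes the sign of every sibling to the left of the path to $m$, and leaves those to the right unchanged. Every node of the path with a full parent is then marked. Hence $m\in\mathcal K_+(\xi^m)$. $\square$

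PROPOSITION 2.4. *Let $h=h_\ell+\frac1\ell\sum_mh_m$ and $d=\frac1\ell\sum_mD(P\|P^m)$. Then*

$$|P[S_\ell]|\le C\sqrt{Vh}+C\ell\min\Big\{h,\ \frac{h+d}{1+\log\ell}\Big\}.$$

PROOF. If $\phi(-\xi)=-\phi(\xi)$, then (4) applied to $P$ and $P^\ell$ gives

$$|P[\phi]|\le\sqrt{hP[\phi^2]}.\tag{11}$$

With Lemma 2.2 this yields $|P[S_\ell]|\le\sqrt{h(5V+2\ell^2h)}$, which is the bound with the first term of the minimum. It also implies the other bound if $\ell$ is bounded or if $V>\ell^2h$. So assume that $\ell$ is large and $V\le\ell^2h$.

Set $r=\lceil\ell^{1/(1+\gamma/2)}\rceil$ and $y=r^{1-\gamma/8}$. Choose a residue class modulo $r$ on which the sum of the $h_m$ is at most $\frac1r\sum_mh_m$, and cut $\{1,\ldots,\ell\}$ after each element of that class. This gives at most $3\ell/r$ intervals $I_i$, each of length at most $r$. The sum of $h_m$ over their right endpoints is at most $\ell h/r$.

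Let $Z_i$ be the sum of $\xi$ over $I_i$, and let $Z_i^*$ be the largest absolute value of a sum over a prefix of $I_i$. Lemma 2.2, applied to the restriction of $\xi$ to each $I_i$, gives

$$\sum_iP[(Z_i^*)^2]\le5V+2r\ell h.\tag{12}$$

We first treat the small sums $Z_i'=Z_i\mathbf 1\{|Z_i|\le y\}$. If $m$ is the right endpoint of $I_i$, the map $\xi\mapsto\xi^m$ changes the signs of $Z_1',\ldots,Z_i'$. Applying Lemma 2.2 to the vector $Z'/y$ and using (12), we get

$$P\Big[\Big(\sum_iZ_i'\Big)^2\Big]\le25V+10r\ell h+6\ell^2h\,\frac{y^2}{r^2}\le25V+C\ell^2r^{-\gamma/4}h.$$

By (11),

$$\Big|P\Big[\sum_iZ_i'\Big]\Big|\le5\sqrt{Vh}+C\ell r^{-\gamma/8}h.\tag{13}$$

For the large sums, let $\mathcal K_i(\xi)\subset I_i$ be the list that Lemma 2.3 assigns to the restriction of $\xi$ to $I_i$. For $m\in I_i$, put

$$E_m=\{\xi:\ |Z_i(\xi)|>y,\ m\in\mathcal K_i(\xi^m)\}.$$

Since $y\ge8r^{1-\gamma}$ for large $\ell$, the lemma gives $|Z_i-Z_i'|\le2\sum_{m\in I_i}\mathbf 1_{E_m}$. On the other hand, $\xi^m\in E_m$ implies $3Z_i^*(\xi)>y$ and $m\in\mathcal K_i(\xi)$. Chebyshev's inequality and (12) yield

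$$r^{\gamma/4}\sum_mP^m(E_m)\le r^{\gamma/4}\cdot8r^{1-\gamma}\cdot\frac9{y^2}\,(5V+2r\ell h)=72\,\frac{5V+2r\ell h}{r^{1+\gamma/2}}\le C\ell h.$$

Now (3) with $b=\frac\gamma4\log r$ shows that

$$P\Big[\sum_i|Z_i-Z_i'|\Big]\le2\sum_mP(E_m)\le\frac{C\ell(d+h)}{\log\ell}.$$

Together with (13), this completes the proof. $\square$

2.4. *The law of one letter.* By Markov's inequality we can fix an admissible $\ell$ such that the averages of $H(\mu,\mu^J)$ and $c(\mu,\mu^J)$ over the segments with $2\ell$ sites are at most $12\bar h$ and $12\bar c$.

Let $I$ be a segment with $k\ge\ell$ sites, renumbered $1,\ldots,k$. Let $g_x$ be the law of $\eta_x$ under $\mu_I$. Then $\upsilon=\frac1k\sum_xg_x$ is the uniform law on the letters in $I$. For $i\le M:=\lfloor k/\ell\rfloor$, let $\pi_i$ be the average of $g_x$ over the block $\{(i-1)\ell+1,\ldots,i\ell\}$. For $i<M$ and $m\le\ell$, set $J_{i,m}=\{i\ell+1-m,\ldots,i\ell+m\}$ and

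$$\mathsf h_i=H(\mu_I,\mu_I^{J_{i,\ell}})+\frac1\ell\sum_{m=1}^\ell H(\mu_I,\mu_I^{J_{i,m}}).$$

Define $\mathsf c_i$ in the same way with $c$ in place of $H$.

LEMMA 2.5. *If $j,j'\le p\le M$, then*

$$H(\pi_j,\pi_{j'})\le C\Delta_p,\qquad\Delta_p:=\sum_{i<p}\Big(\frac pL\,\mathsf h_i+\frac{\mathsf c_i}\Lambda\Big).$$

PROOF. Let $\psi$ be a function of a letter with $|\psi|\le1$, and put

$$\xi_m=\tfrac12\big(\psi(\eta_{i\ell+1-m})-\psi(\eta_{i\ell+m})\big),\qquad m=1,\ldots,\ell.$$

The reversal of $J_{i,m}$ turns $\xi$ into $\xi^m$. Under $\mu_I$, the mean of $S_\ell$ is $\frac\ell2(\pi_i[\psi]-\pi_{i+1}[\psi])$, and $V\le\frac\ell2(\pi_i[\psi^2]+\pi_{i+1}[\psi^2])$. For either choice of cost, Proposition 2.4 gives

$$|\pi_i[\psi]-\pi_{i+1}[\psi]|\le C\sqrt{\frac{\mathsf h_i}L\big(\pi_i[\psi^2]+\pi_{i+1}[\psi^2]\big)}+C\,\frac{\mathsf c_i}\Lambda.\tag{14}$$

Let $\phi=(\pi_j-\pi_{j'})/(\pi_j+\pi_{j'})$ and $Q=\max_{i\le p}\pi_i[\phi^2]$. Then

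$$a:=\pi_j[\phi]-\pi_{j'}[\phi]=\pi_j[\phi^2]+\pi_{j'}[\phi^2]\ge H(\pi_j,\pi_{j'}).$$

Sum (14) over $i<p$, first with $\psi=\phi$ and then with $\psi=\phi^2$. Since $\phi^4\le\phi^2$, Schwarz's inequality gives

$$a\le C\big(\sqrt{Q\Delta_p}+\Delta_p\big),\qquad Q\le a+C\big(\sqrt{Q\Delta_p}+\Delta_p\big).$$

Hence $Q\le C\Delta_p$, and $a\le2Q\le C\Delta_p$. $\square$

Let $\mathbb E_k$ denote the average over a uniformly chosen segment $I$ with $k$ sites and over the letters outside $I$, drawn from $\mu$.

PROPOSITION 2.6. *For $\ell\le k\le n$, we have $\mathbb E_kD(g_1\|\upsilon)\le CA$.*

PROOF. By (8) and the choice of $\ell$, we have $\mathbb E_k\mathsf h_i\le C\bar h$ and $\mathbb E_k\mathsf c_i\le C\bar c$. Since $M\le4N$,

$$\mathbb E_k\Delta_p\le C\frac pMA,\qquad p\le M.\tag{15}$$

The reversal of the segment with endpoints $x,y$ exchanges $\eta_x$ and $\eta_y$. So for every $x$,

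$$\mathbb E_k\sum_{y\in I:\,|y-x|\le L}c(g_x,g_y)\le2L\bar c.\tag{16}$$

In particular, (6) gives $\mathbb E_kD(g_1\|\pi_1)\le C\bar c$.

Write $\pi_1=(1+w)^2\upsilon$ with $w\geq-1$. Then $2\upsilon[w]=-\upsilon[w^2]$, so that $\pi_1[1+w]=1+\frac32\upsilon[w^2]+\upsilon[w^3]$. By (3),

$$\begin{aligned}D(g_1\|\upsilon)&=D(g_1\|\pi_1)+2g_1[\log(1+w)]\\&\le3D(g_1\|\pi_1)+2\log\pi_1[1+w]\\&\le3D(g_1\|\pi_1)+3\upsilon[w^2]+2\upsilon[|w|^3].\end{aligned}\tag{17}$$

We estimate $w$ scale by scale. Let $q=\lceil\log_2M\rceil$. For $0\le t\le q$, let $G_t$ be the average of $\pi_i$ over $i\le2^t\wedge M$, and let $G_{q+1}=\upsilon$. We claim that

$$\mathbb E_kH(G_t,G_{t+1})\le C2^{t-q}A,\qquad0\le t\le q.\tag{18}$$

For $t<q$ this follows from convexity, Lemma 2.5 and (15). For $t=q$, convexity and the triangle inequality give

$$H(G_q,\upsilon)\le\frac1k\sum_{x>M\ell}H(G_q,g_x)\le2H(G_q,\pi_M)+\frac2k\sum_{x>M\ell}H(\pi_M,g_x).$$

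The first term on the right is handled as before. Each $x>M\ell$ is within distance $L$ of all sites of the last block, so the second term has mean at most $C\bar c$ by convexity and (16).

Now $w=\sum_{t=0}^qw_t$, where $w_t=\sqrt{G_t/\upsilon}-\sqrt{G_{t+1}/\upsilon}$. Since $G_t\le2^{q-t+1}\upsilon$, we have $|w_t|\le2^{(q-t+1)/2}$. By (18),

$$\mathbb E_k\upsilon[w_t^2]\le C2^{t-q}A,\qquad\mathbb E_k\upsilon[|w_t|^3]\le C2^{(t-q)/2}A.$$

Minkowski's inequality in $L^2$ and in $L^3$ gives $\mathbb E_k\upsilon[w^2+|w|^3]\le CA$. Inserting this in (17) proves the proposition. $\square$

2.5. *Proof of the upper bounds in Theorem* 1.1. Revealing the first letter of $I$, the chain rule gives

$$\mathbb E_kD(\mu_I\|\nu_I)=\mathbb E_kD(g_1\|\upsilon)+\mathbb E_{k-1}D(\mu_I\|\nu_I).$$

For $k=n$ the left side is $\operatorname{Ent}(f)$. For $k=\ell$ it is at most $CL\bar c$, by Proposition 2.1 and (8). Summing over $\ell<k\le n$ and applying Proposition 2.6, we obtain (7). The two choices of cost give

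$$s(n,L)\le C(n\Lambda+nN+N^3),\qquad\beta(n,L)\le C\Big(n+\frac{nN}\Lambda+N^3\Big).$$

The first bound is the required one. In the second, $\Lambda\ge\frac12\log n$ if $L\ge\sqrt n$, while $nN\le N^3$ if $L\le\sqrt n$. $\square$

2.6. *Estimates in irreducible representations.* Permutations of the sites act orthogonally on $L^2(\nu)$, which is the regular representation. Let $R_J$ be the reversal of $J$. The generator of the chain is $-\mathcal A$, and we also use its local versions:

$$\mathcal A=\frac1{nL}\sum_{J\in\mathcal J}(1-R_J),\qquad\mathcal A_I=\frac1L\sum_{J\in\mathcal J,\ J\subset I}(1-R_J).$$

Let $|I|=m$. The *degree* of the irreducible representation of $\operatorname{Sym}(I)$ with shape $\lambda$ is $k=m-\lambda_1$. Let $\mathcal N_I$ be the central element of the group algebra that acts on each irreducible representation as its degree. We need two classical facts about an irreducible representation of degree $k$.

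(a) By Young's rule [12], it embeds in the space $\mathcal H_k$ of real functions of the positions of $k$ labeled particles on distinct sites of $I$. Equivalently, it contains a nonzero vector invariant under the pointwise stabilizer of $k$ given sites.

(b) The sum of all transpositions acts on it as the sum of the contents of $\lambda$ [4]. This number is at most $\sum_i\binom{\lambda_i}2\le m(\lambda_1-1)/2$. Hence $\sum_{x<y}(1-(x\,y))\ge mk/2$.

On $\mathcal H_k$, let $\chi_z$ be multiplication by the indicator that $z$ is occupied. These operators are orthogonal projections with sum $k$. Therefore

$$\sum_z\|\chi_zv\|^2=k\|v\|^2,\qquad\sum_z\|\chi_zv\|\le\sqrt{mk}\,\|v\|.\tag{19}$$

For a unit vector $u\in\mathcal H_k$, define

$$\delta(x,y)=\|u-(x\,y)u\|,\qquad F(z,x)=\langle\chi_zu,\ u-(z\,x)u\rangle,$$

both being zero on the diagonal. The next lemma plays the role of Proposition 2.4.

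LEMMA 2.7. *Let $s_j=(x_j\,y_j)$, $j=1,\ldots,r$, be disjoint transpositions of $I$, and let $R=s_1\cdots s_r$. Then*

$$\sum_{z:\,R(z)=z}\Big|\sum_j\big(F(z,y_j)-F(z,x_j)\big)\Big|\le2\sqrt{mk}\,\|u-Ru\|\Big(\sqrt r+\sum_j\delta(x_j,y_j)\Big).$$

PROOF. Fix $z$ with $R(z)=z$. Put $b_j=(z\,x_j)-(z\,y_j)$, $b=\sum_jb_j$ and $q_j=(1-s_j)/2$. The operator $b_j$ has norm at most $2$, anticommutes with $s_j$, and commutes with $s_i$ for $i\ne j$. Thus $b_j=b_jq_j+q_jb_j$, and for $i\ne j$ and any vector $v$,

$$\langle q_ib_iv,q_jb_jv\rangle=\langle b_iq_jv,b_jq_iv\rangle\le4\|q_iv\|\,\|q_jv\|.$$

It follows that $\|\sum_jq_jb_jv\|^2\le4r\|v\|^2+4(\sum_j\|q_jv\|)^2$. Since also $\|\sum_jb_jq_jv\|\le2\sum_j\|q_jv\|$, we obtain

$$\|bv\|\le2\sqrt r\,\|v\|+2\sum_j\|v-s_jv\|.\tag{20}$$

The inner sum in the statement is $\Gamma=\langle\chi_zu,bu\rangle$. The involution $R$ commutes with $\chi_z$ and anticommutes with $b$. With $v=u-Ru$, this gives

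$$2\Gamma=\langle\chi_zu,bu\rangle-\langle\chi_zRu,bRu\rangle=\langle\chi_zv,bu\rangle+\langle b\chi_zRu,v\rangle.$$

Hence $2|\Gamma|\le\|\chi_zv\|\,\|bu\|+\|v\|\,\|b\chi_zu\|$. Apply (20) to $u$ and to $\chi_zu$, noting that $\chi_z$ commutes with each $s_j$. The lemma follows on summing over $z$ with (19). $\square$

PROPOSITION 2.8. *If $|I|=m\ge L$, then $\mathcal N_I\le\Psi_m(\mathcal A_I)$, where*

$$\Psi_m(E)=C\Big[\Big(1+\frac{m^2}{L^3}\Big)E+\frac m{L^2}E^2\Big].$$

PROOF. Let $u\in\mathcal H_k$ be a unit vector in an irreducible representation of degree $k\ge1$, and let $E=\langle u,\mathcal A_Iu\rangle$. It suffices to prove $k\le\Psi_m(E)$.

The vector $v=u-(z\,x)u$ is odd under $(z\,x)$ and vanishes when both $z$ and $x$ are empty. Since $\chi_z+\chi_x$ commutes with $(z\,x)$,

$$F(z,x)+F(x,z)=\tfrac12\langle(\chi_z+\chi_x)v,v\rangle\ge\tfrac12\|v\|^2=\langle u,v\rangle.$$

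By (b),

$$\sum_{z,x}F(z,x)\ge mk/2.\tag{21}$$

We now bound this sum from above. We have $\sum_J\|u-R_Ju\|^2=2LE$, where $J$ runs over the segments in $\mathcal A_I$. As in [2, 5], write $(x\,y)=R_{[x,y]}R_{[x+1,y-1]}$. This gives

$$\sum_{0<y-x\le L}\delta(x,y)^2\le8LE.\tag{22}$$

Choose uniformly an admissible $\ell$ and then a residue class modulo $\ell$. Cut $I$ after each site in that class. The resulting blocks $B_i$ have $\ell$ sites, except possibly the first and the last. Below, $i$ runs over the indices with $|B_i|=|B_{i+1}|=\ell$. Let $R_i$ be the reversal of $B_i\cup B_{i+1}$, and let $\sigma_i$ be the sum of $\delta(x,y)$ over the $\ell$ pairs that it exchanges.

A given segment equals some $B_i\cup B_{i+1}$ with probability at most $16/L^2$. Given $\ell$, a fixed pair of sites is exchanged by some $R_i$ with probability at most $1/\ell$. So the mean of $\sum_i\|u-R_iu\|^2$ is at most $32E/L$, and by (22) the mean of $\sum_i(\ell+\sigma_i^2)$ is at most $m+8LE$. By Schwarz's inequality, we can fix the blocks so that

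$$\frac1\ell\sum_i\|u-R_iu\|\,(\sqrt\ell+\sigma_i)\le C\Big(\sqrt{\frac{mE}{L^3}}+\frac EL\Big).\tag{23}$$

Let $F_i(z)$ be the average of $F(z,\cdot)$ over $B_i$. If $z$ and $x$ lie in the same block or in adjacent blocks, then $|z-x|\le L$. Otherwise we telescope over the blocks strictly between them, and find

$$F(z,x)\le\frac1\ell\sum_{|y-z|\le L}|F(z,y)|+\sum_{i:\,R_i(z)=z,\ z\notin B_i\cup B_{i+1}}|F_i(z)-F_{i+1}(z)|+\frac1\ell\sum_{|y-x|\le L,\ y\ne z}|F(z,x)-F(z,y)|.$$

Sum over these pairs $(z,x)$. Since $|F(z,y)|\le\|\chi_zu\|\,\delta(z,y)$, the first term contributes at most $Cm\sqrt{kE}$ by (19) and (22). The same bound covers the pairs in equal or adjacent blocks. The second term is estimated by Lemma 2.7 and (23). By Lemma 2.7 with $r=1$, the third term contributes at most

$$\frac{6\sqrt{mk}}\ell\sum_{|x-y|\le L}\delta(x,y)\le Cm\sqrt{kE}.$$

Comparing with (21), we conclude that

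$$mk\le Cm\sqrt k\,\Big(\sqrt E+m\sqrt{\frac E{L^3}}+\frac{\sqrt m\,E}L\Big).$$

This is the desired inequality. $\square$

2.7. *A dimension bound.* Let $\mathcal P_0$ consist of one segment with $n$ sites. Obtain $\mathcal P_{t+1}$ by splitting each segment of $\mathcal P_t$ into two whose sizes differ by at most one. Fix $q\geq 0$ with $2^q\le N$, so that all segments of $\mathcal P_q$ have at least $L$ sites. For $t\le q$, set

$$Y_t=\prod_{I\in\mathcal P_t}\operatorname{Sym}(I),\qquad\mathcal N_t=\sum_{I\in\mathcal P_t}\mathcal N_I.$$

The groups $Y_t$ decrease, and $\mathcal N_t$ is central in the group algebra of $Y_t$. Thus the operators $\mathcal N_t$ commute.

LEMMA 2.9. *Let $W\subset L^2(\nu)$ be the joint spectral subspace on which $\mathcal N_t\le k_t$ for all $t\le q$. For any $\rho_0,\ldots,\rho_{q-1}\in(0,1]$,*

$$\log\dim W\le3+2k_q\log n+\sum_{t<q}\Big(k_t\log\frac1{\rho_t}+9n\rho_t\Big).$$

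PROOF. Put $\rho_q=n^{-2}$, and let $Y_{q+1}$ be the trivial group. Independently for each $t\le q$, choose a set $S$ containing each site independently with probability $\rho_t$, and then a uniform element $\omega_t$ of the pointwise stabilizer $Y_t^S$ of $S$ in $Y_t$.

The mean $U_t$ of the operator $\omega_t$ is central in the group algebra of $Y_t$, and it is an average of orthogonal projections. By (a), an irreducible representation of $Y_t$ on which $\mathcal N_t=k$ contains a unit vector invariant under $Y_t^{S_0}$, for some set $S_0$ of $k$ sites. Since $S\supset S_0$ with probability $\rho_t^k$, the scalar by which $U_t$ acts there is at least $\rho_t^k$. All the operators $U_t$ and $\mathcal N_t$ commute, so

$$\dim W\,\prod_t\rho_t^{k_t}\le\operatorname{tr}(U_0\cdots U_q)=n!\ \mathbb P(\omega_0\cdots\omega_q=1).\tag{24}$$

The last event requires $\omega_0\cdots\omega_t\in Y_{t+1}$ for each $t$. Given the earlier factors, this confines $\omega_t$ to one coset of $Y_{t+1}$. Given also $S$, the probability of that is at most

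$$\frac{|Y_{t+1}^S|}{|Y_t^S|}=\frac{|Y_{t+1}|}{|Y_t|}\cdot\frac{[Y_t:Y_t^S]}{[Y_{t+1}:Y_{t+1}^S]}\le\frac{|Y_{t+1}|}{|Y_t|}\,(e\kappa_t)^{|S|}.$$

Here $\kappa_t=3$ for $t<q$ and $\kappa_q=n$. We used that the indices are products of falling factorials, and that $(m/e)^j\le m!/(m-j)!\le m^j$. The mean of $(e\kappa_t)^{|S|}$ is at most $\exp(e\kappa_t\rho_tn)$. Hence the right side of (24) is at most $\exp(3+9n\sum_{t<q}\rho_t)$. $\square$

2.8. *Proof of the upper bound in Theorem* 1.2. Let $\Theta=(n+N^3)\log n+nN$. Let $\varepsilon$ be a positive eigenvalue of $\mathcal A$, and let $\mathcal V_\varepsilon$ be the span of the eigenvectors with eigenvalue at most $\varepsilon$. We claim that

$$\log\dim\mathcal V_\varepsilon\le C\varepsilon\Theta.\tag{25}$$

Set $\mathcal A_t=\sum_{I\in\mathcal P_t}\mathcal A_I$, so that $\mathcal A_t\le n\mathcal A$. The segments of $\mathcal P_t$ have at most $m_t=2^{1-t}n$ sites. For fixed $t$, the operators $\mathcal A_I$ and $\mathcal N_I$, $I\in\mathcal P_t$, all commute. Since $\Psi_m$ is superadditive and increasing in $m$, Proposition 2.8 gives $\mathcal N_t\le\Psi_{m_t}(\mathcal A_t)$.

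Put $a_t=4(t+1)^2$ for $t<q$ and $a_q=2$. Suppose that the numbers $k_t$ are chosen so that, on the joint spectrum of $\mathcal A_t$ and $\mathcal N_t$,

$$\mathcal A_t\le a_tn\varepsilon\quad\text{implies}\quad\mathcal N_t\le k_t.\tag{26}$$

By Markov's inequality, the projection of a unit vector of $\mathcal V_\varepsilon$ onto $\{\mathcal N_t>k_t\}$ then has squared norm at most $1/a_t$. As $\sum_t1/a_t<1$, the projection of $\mathcal V_\varepsilon$ onto $W$ is injective. So Lemma 2.9 bounds $\log\dim\mathcal V_\varepsilon$. The additive constant in that lemma is harmless, because $\varepsilon\Theta\ge1/C$ by (1).

If $\varepsilon\le N^{-2}$, take $q=0$ and $k_0=\Psi_{m_0}(2n\varepsilon)\le C(n+N^3)\varepsilon$. This gives (25).

If $\varepsilon>N^{-2}$, take $q=\lfloor\log_2N\rfloor$. The segments of $\mathcal P_q$ have at most $2L$ sites. They satisfy $\mathcal A_I\le4L$, and hence $\mathcal N_I\le C\mathcal A_I$ by Proposition 2.8. Thus (26) holds with $k_q=Cn\varepsilon$ and

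$$k_t=C\big[a_t(n+4^{-t}N^3)\varepsilon+a_t^2\,2^{-t}n(N\varepsilon)^2\big],\qquad t<q.$$

Choose $\rho_t=1\wedge(2^{-t/2}N\varepsilon)$. Then $\log(1/\rho_t)$ is at most $2\log N$, and also at most $2^{t/2}/(N\varepsilon)$. We use the first bound for the first term of $k_t$ and the second bound for the second term:

$$\sum_{t<q}\Big(k_t\log\frac1{\rho_t}+9n\rho_t\Big)\le C\varepsilon\big[(nq^3+N^3)\log N+nN\big].$$

Since $q^3\log N\le CN$, this proves (25).

Let $0=\varepsilon_0<\varepsilon_1\le\varepsilon_2\le\cdots$ be the eigenvalues of $\mathcal A$. By (25),

$$\varepsilon_j\ge\frac{\log(j+1)}{C\Theta}.\tag{27}$$

The kernel $n!\,e^{-t\mathcal A}(\eta,\eta')-1$ is positive semidefinite and has constant diagonal. Therefore

$$\max_\eta|n!\,p_t(\eta)-1|=\sum_{j\ge1}e^{-t\varepsilon_j}.\tag{28}$$

At $t=3C\Theta$, with $C$ as in (27), this is at most $\sum_{j\ge2}j^{-3}<1/e$. $\square$

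2.9. *Proof of the upper bounds in Theorem* 1.3. Let $L=\lfloor1/(1-\theta)\rfloor\wedge(n-1)$. Then $1/(2L)\le1-\theta\le1/L$ and $\theta^{L-1}\ge1/e$. So the $\theta$-reversal chain reverses each $J\in\mathcal J$ at rate at least $1/(2enL)$. Each segment makes a nonnegative contribution to $\mathcal E(f,f)$ and to $\mathcal E(f,\log f)$. The bounds on $s$ and $\beta$ therefore carry over. By the min–max principle so does (27), and with it the bound on $T_\infty$. $\square$

**3. Lower bounds.** We treat both chains together, with $L$ as in Section 2.9 for the $\theta$-reversal chain. Each chain jumps at total rate at most $1$, and reverses a segment containing a given edge of the cycle at rate at most $2L/n$. Each has relaxation time $\tau\ge(n\vee N^3)/C$, by Theorems 1.1 and 1.2 of [2]. Linearization around constant functions gives $s\ge2\tau$ and $\beta\ge\tau/2$, and (28) gives $T_\infty\ge\tau$. In particular, we may assume that $n$ is large.

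3.1. *Proof of the lower bounds on $s$ and $\beta$.* By continuity, the log-Sobolev inequality extends to nonnegative functions. The indicator of a single configuration gives $s\ge\log n!$.

Color $\lfloor n/2\rfloor$ of the letters red and the others blue. Let $K(\eta)$ be the number of edges whose endpoints carry different colors; it is even and at least $2$. A reversal changes $K$ by at most $2$. It can change $K$ only if the segment contains such an edge, which happens at rate at most $2KL/n$.

Let $\xi$ be the indicator of $\{K=2\}$. Exactly $n$ colorings have $K=2$, so

$$\nu[\xi]\le e^{-n/C},\qquad\mathcal E(\xi,\xi)\le\frac{4L}n\,\nu[\xi].\tag{29}$$

Since $\operatorname{Ent}(\xi)=-\nu[\xi]\log\nu[\xi]$, we get $s\ge n^2/(CL)$. This is essentially the argument of [2].

For $\beta$ we use a softened version of $\xi$. Let $f$ be the probability density proportional to $n^{-3K}$, and let $\mu=f\nu$. At most $2n^j$ colorings have $K=j$, whence $\mu(K=j)\le2n^{5-2j}$. Thus $\mu[K]\le C$ and $\mu(K=2)\ge1/2$. By (3) with $b=-\log\nu[\xi]$, we have $\operatorname{Ent}(f)\ge n/C$. On the other hand, $\mathcal E(f,\log f)$ is the sum over $J$ of $\mu[\log(f/f^J)]$, weighted by the rates. Hence

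$$\mathcal E(f,\log f)\le6\log n\cdot\frac{2L}n\,\mu[K]\le\frac{CL\log n}n.$$

This gives $\beta\ge n^2/(CL\log n)$ and completes the proof of Theorem 1.1.

3.2. *Proof of the lower bound on $T_\infty$.* By Jensen's inequality for the spectral measure of $\xi$ and by (29),

$$\nu[\xi\,e^{-t\mathcal A}\xi]\ge\nu[\xi]\,e^{-4Lt/n}.$$

At $t=T_\infty$ the left side is at most $2\nu[\xi]^2$. Therefore $T_\infty\ge n^2/(CL)$, as in [11].

It remains to show that $T_\infty\ge\tau\log n/C$. At least half of the reversals in $\mathcal J$ are odd permutations, so the sign representation has eigenvalue at least $1/C$. The spectral gap $1/\tau$ is at most $C/n$. For large $n$ it is thus attained in an irreducible representation that is neither trivial nor the sign. Such a representation has dimension at least $n-1$, and so occurs at least $n-1$ times in $L^2(\nu)$. By (28), $(n-1)e^{-T_\infty/\tau}\le1/e$. This completes the proof of Theorems 1.2 and 1.3. $\square$

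## REFERENCES

[1] BOBKOV, S. G. and TETALI, P. (2006). Modified logarithmic Sobolev inequalities in discrete settings. *J. Theoret. Probab.* **19** 289–336.

[2] CANCRINI, N., CAPUTO, P. and MARTINELLI, F. (2006). Relaxation time of *L*-reversal chains and other chromosome shuffles. *Ann. Appl. Probab.* **16** 1506–1527.

[3] DIACONIS, P. and SALOFF-COSTE, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** 695–750.

[4] DIACONIS, P. and SHAHSHAHANI, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

[5] DURRETT, R. (2003). Shuffling chromosomes. *J. Theoret. Probab.* **16** 725–750.

[6] GAO, F. and QUASTEL, J. (2003). Exponential decay of entropy in the random transposition and Bernoulli–Laplace models. *Ann. Appl. Probab.* **13** 1591–1600.

[7] GOEL, S. (2004). Modified logarithmic Sobolev inequalities for some models of random walk. *Stochastic Process. Appl.* **114** 51–79.

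[8] GROSS, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* **97** 1061–1083.

[9] LEE, T.-Y. and YAU, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. *Ann. Probab.* **26** 1855–1873.

[10] LU, S. L. and YAU, H.-T. (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* **156** 399–433.

[11] MORRIS, B. (2009). Improved mixing time bounds for the Thorp shuffle and *L*-reversal chain. *Ann. Probab.* **37** 453–477.

[12] SAGAN, B. E. (2001). *The Symmetric Group*, 2nd ed. Springer, New York.

[13] SALEZ, J., TIKHOMIROV, K. and YOUSSEF, P. (2022). Upgrading MLSI to LSI for reversible Markov chains. arXiv:2212.06028.

[14] SHANG, C. (2026). Mixing time and logarithmic Sobolev inequalities for the torus shuffle. arXiv:2611.29602.
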